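\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\He}{He}
\DeclareMathOperator{\KL}{KL}
\newcommand{\VSP}{\mathrm{VSP}}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\ii}{\mathrm i}
\newcommand{\op}{\mathrm{op}}
\newcommand{\inj}{\mathrm{inj}}
\allowdisplaybreaks[1]
\title{Sharp Communication--Error Tradeoffs\\ for Vector-in-Subspace}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine the leading constant in the randomized communication complexity of Vector-in-Subspace in $\R^n$. For every fixed error $0<\varepsilon<1/2$ the complexity is
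\[
 \Big(\frac{\Phi^{-1}(1-\varepsilon)}{\sqrt2\,\ln2}+o(1)\Big)\sqrt n,
\]
where $\Phi$ is the standard normal distribution function. Raz's one-way protocol attains this value, so interaction gives no asymptotic saving. We also find the order of the complexity for every error $0\le\varepsilon\le1/3$ and every subspace dimension $1\le m\le n/2$: it is $\Theta(\min\{n,\sqrt{m\ln(1/\varepsilon)}+\ln(1/\varepsilon)\})$. Both results strengthen Wang's recent $\Theta(\sqrt n)$ bound for error $1/3$ and $m=n/2$.

For the constant, we split each rectangle into components with asymptotically Gaussian moment tensors. This shows that every protocol behaves in the limit like a test on one Gaussian observation. For small errors, we show that the measure of a rectangle is nearly log-convex along a path between the two promise distributions, and we reach the singular ends of the path by a heat flow.
\end{abstract}

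\section{Introduction}

In Yao's model of communication~\cite{yao}, Alice and Bob each see part of an input and send bits to one another until the answer is determined. They share random coins, and they pay only for the worst-case length of the conversation. For a promise problem $f$, let $R_\varepsilon(f)$ be the least cost of a protocol that errs with probability at most $\varepsilon$ on each promised input.

In the Vector-in-Subspace problem $\VSP_{n,m}$~\cite{kremer,raz}, Alice's input is a unit vector $x\in\R^n$ and Bob's is an $m$-dimensional subspace $H$. The task is to tell $x\in H$ from $x\in H^\perp$. Exchanging $H$ and $H^\perp$, we may assume $m\le n/2$. For even $n$ we write $\VSP_n=\VSP_{n,n/2}$. One message of $\lceil\log_2n\rceil$ qubits solves the problem with certainty. How close to certainty can a classical conversation of a given length come?

\subsection{Previous results}

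The upper bound $R_{1/3}(\VSP_n)=O(\sqrt n)$ is due to Raz~\cite{raz}. In his protocol Alice names the member of a public list of random vectors that is best aligned with $x$. Mazzoncini, Defienne, All\'eaume, and Gigan~\cite{mdag} derived an explicit error bound for this protocol as a benchmark for optical experiments. They point out that a comparison with interactive protocols calls for lower bounds with explicit prefactors.

Klartag and Regev~\cite{kr} proved the lower bound $\Omega(n^{1/3})$. Grupel~\cite{grupel} obtained $\Omega(\sqrt n)$ for protocols of small total rank, by bounding the geometric mean of the two promise measures of a rectangle. Wang~\cite{wang} removed the rank restriction and proved $R_{1/3}(\VSP_n)=\Theta(\sqrt n)$. His proof sums a geometric series with ratio $CD/\sqrt n$, where $D$ is the cost. It therefore applies only while $D$ is a small multiple of $\sqrt n$, and it does not say how the error behaves beyond that point.

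At the other extreme, error zero requires $\Omega(n)$ bits. This follows from the bound of Buhrman, Cleve, and Wigderson~\cite{bcw} for the distributed Deutsch--Jozsa problem, which rests on the Frankl--R\"odl theorem~\cite{fr}.

\subsection{Our results}

The first theorem gives the exact asymptotic tradeoff at the scale $\sqrt n$. The number of rounds is unrestricted.

\begin{theorem}[Leading constant]\label{thm-constant}
For each fixed $0<\varepsilon<1/2$, as $n\to\infty$ through even integers,
\[
 R_\varepsilon(\VSP_n)=\Big(\frac{\Phi^{-1}(1-\varepsilon)}{\sqrt2\,\ln2}+o(1)\Big)\sqrt n .
\]
Moreover, let $a,b\ge1$ be integers with $a+b=O(\sqrt n)$. Among protocols in which Alice sends at most $a$ bits and Bob at most $b$ bits, the optimal worst-case error is
\[
 \Phi\Big(-\ln2\,\sqrt{2a(a+2b)/n}\Big)+o(1).
\]
\end{theorem}

For example, $R_{1/3}(\VSP_n)=(0.439\ldots+o(1))\sqrt n$. The second theorem covers all smaller errors and all dimensions.

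\begin{theorem}[All errors and dimensions]\label{thm-range}
For $1\le m\le n/2$ and $0\le\varepsilon\le1/3$, with absolute implied constants,
\[
 R_\varepsilon(\VSP_{n,m})=\Theta\Big(\min\Big\{n,\ \sqrt{m\ln(1/\varepsilon)}+\ln(1/\varepsilon)\Big\}\Big).
\]
In particular, $R_\varepsilon(\VSP_n)=\Theta(\sqrt{n\ln(1/\varepsilon)})$ for $2^{-n}\le\varepsilon\le1/3$.
\end{theorem}

The upper bounds come from simple variants of Raz's protocol, and the main content lies in the lower bounds. We do not determine the leading constant when $\varepsilon$ tends to zero at a prescribed rate.

\subsection{Proof overview}

Let $S_H$ be the reflection fixing $H$, and put $t=x^TS_Hx$. The promise is $t=\pm1$, whereas independent inputs have $t$ close to $0$. Rectangles are easiest to study when the inputs are independent, so both proofs must carry information from the middle of $[-1,1]$ to its ends.

\paragraph{Anticoncentration along a path.}
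We move $t$ through a sequence of beta distributions. Any three consecutive members are quadratic reweightings of one mixture of product laws. Approximate log-convexity of the measure of a rectangle then amounts to a lower bound on the variance of a quadratic form on a product set. This involves only moments of low degree.

\paragraph{The singular ends.}
The promise laws are singular with respect to every law on the path. To reach them, we run the heat flow on both sides of a rectangle and take a power slightly larger than one. The dissipation created by this power absorbs the interaction between the two sides. Together with the path, this proves Theorem~\ref{thm-range}.

\paragraph{A Gaussian limit.}
A variance bound does not determine an error probability, so Theorem~\ref{thm-constant} requires moments of all orders. At a small relative cost in entropy, we split each side of a rectangle into components on which linear and quadratic forms concentrate. The moment tensors of such components are asymptotically Gaussian. Each pair of components then contributes a real random variable plus an imaginary Gaussian, and a determinant inequality bounds the variance of the latter sharply.

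\paragraph{Returning to the promise.}
Summing over components identifies the limiting Taylor series, at $t=0$, of the acceptance probability. Shifting the inputs shows that the limit is analytic on all of $(-1,1)$. Log-convexity along the path and Markov's polynomial inequality exclude a jump at $\pm1$.

\subsection{Connections to earlier analytic methods}

Several tools come from Wang~\cite{wang}: the complex Gaussian representation, the lift to the Gaussian orthogonal ensemble, the use of a vanishing even moment, and an induction by duality on polynomial moments. His induction bounds the moment tensors of a sub-Gaussian component. Ours identifies their leading term, using Talagrand's comparison theorem~\cite{talagrand} and the isoperimetric treatment of Gaussian chaos in~\cite[Section~3.2]{lt}. We also quote Wang's coefficient estimates in the proof of Theorem~\ref{thm-constant}. Theorem~\ref{thm-range} does not use them. Related decompositions of conditioned measures appear in~\cite{eldan,gstw,wang}.

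The role of anticoncentration on rectangles goes back to the Gap-Hamming bound of Chakrabarti and Regev~\cite{cr}. Hadar, Liu, Polyanskiy, and Shayevitz~\cite{hlps} showed that one message achieves the optimal mean squared error for estimating a correlation, a precedent for Theorem~\ref{thm-constant}. Our heat-flow argument follows the monotonicity method of Carlen, Lieb, and Loss~\cite{cll}. Lower bounds on the measure of orthogonal pairs in larger sets were proved spectrally in~\cite{kr,gl}.

\paragraph{Organization.}
Section~\ref{sec-prelim} collects notation and quoted results. Section~\ref{sec-main} states three estimates and deduces both theorems from them. The estimates are proved in Sections~\ref{sec-path}, \ref{sec-heat}, and~\ref{sec-limit}. The last of these uses two lemmas proved in Section~\ref{sec-regular}.

\section{Preliminaries}\label{sec-prelim}

\subsection{Protocols, measures, and constants}\label{sec-measures}

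Protocols are Borel and, after truncation, respect their communication bounds on all inputs. The output is determined by the transcript and the coins. Letting a player answer privately would change costs by at most one bit. For any input law, the coins can be fixed without increasing the average error. A deterministic protocol of cost $D$ partitions the inputs into at most $2^D$ rectangles. We write $\psi\in\{0,1\}$ for the indicator of the answer ``$x\in H$''. The letters $C,c$ stand for positive absolute constants.

Unless stated otherwise, $m=n/2$. Put $S_H=2P_H-I$. An orthogonally invariant law of $(x,H)$ is determined by the law of $x^TS_Hx$. Let $\mu_t$ be the invariant law with $x^TS_Hx=t$, let $\mu_\pm=\mu_{\pm1}$, and let $\mu_\otimes$ be the law of independent uniform inputs. For an integer $i$ with $|i|<m/2$, let $\nu_i$ be the invariant law under which
\[
 |P_Hx|^2\sim\frac{\chi^2_{m+2i}}{\chi^2_{m+2i}+\chi^2_{m-2i}},
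\]
with two independent chi-square variables. Then $\nu_0=\mu_\otimes$. Under $\nu_i$, the variable $x^TS_Hx$ has mean $4i/n$ and variance $O(1/n)$.

We use the following \emph{$(j,k,u,v)$ experiment}, where $1\le j<m$ and $1\le k\le m$. Draw $H$ uniformly. Then draw uniformly a $j$-dimensional $L_+\subset H$, a unit vector $e\in H\cap L_+^\perp$, a $k$-dimensional $E\subset H^\perp$, and a unit vector $\tilde x\in L:=L_+\oplus E$. With independent $\varrho_1\sim\chi^2_u$ and $\varrho_2\sim\chi^2_v$, let $x$ be the direction of $\sqrt{\varrho_1}\,e+\sqrt{\varrho_2}\,\tilde x$. Put $\mathsf W=(L,e,\varrho_1,\varrho_2)$. Given $\mathsf W$, the vector $\tilde x$ and the subspace $E$ are independent and uniform in $L$. For each rectangle $R$ there are $[0,1]$-valued functions with
\begin{equation}\label{eq:product}
 \Pr((x,H)\in R\mid\mathsf W,\tilde x,E)=f_{1,\mathsf W}(\tilde x)\,f_{2,\mathsf W}(E).
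\end{equation}

\subsection{Gaussian and tensor conventions}

Densities on a Euclidean space are taken relative to its standard Gaussian measure $\gamma$. The symbols $g,X',Y',G',\Gamma'$ denote standard Gaussians independent of everything else, and $\ii^2=-1$. The Hermite tensors are $\He_r(x)=\E(x+\ii g)^{\otimes r}$. If $X$ has density at most $e^s$, then
\begin{equation}\label{eq:density}
 \|h(X)\|_p\le e^{s/q}\|h\|_{L^q(\gamma)}\qquad(1\le p\le q).
\end{equation}
Gaussians maximize entropy for given covariance. So if $\Cov X=I+T$, we also have
\begin{equation}\label{eq:entropy}
 2\KL\big(N(\E X,I+T)\,\|\,\gamma\big)=|\E X|^2+\tr\big(T-\ln(I+T)\big)\le2s .
\end{equation}

Complex tensors are paired bilinearly, and $\|A\|$ is the Hilbert--Schmidt norm. For a partition $J$ of the slots of $A$, let $\|A\|_J$ be the supremum of $|\langle A,\bigotimes_{B\in J}A_B\rangle|$ over tensors with $\|A_B\|\le1$. The partition into singletons gives the injective norm $\|A\|_\inj$.

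\begin{lemma}[Known Gaussian estimates]\label{lem-gauss}
Let $g_1,\dots,g_r$ be independent standard Gaussian vectors.
\begin{enumerate}[label=(\alph*)]
\item If $\bar g=r^{-1/2}\sum_lg_l$, then $r^{r/2}\E[g_1\otimes\dots\otimes g_r\mid\bar g]=\He_r(\bar g)$. If instead the $g_l$ are complex, with independent standard real and imaginary parts, the same expression equals $\bar g^{\otimes r}$.
\item For a tensor $A$ of order $r$, an integer $0\le k\le r$, and $q\ge2$,
\[
 q^{k/2}\big\|\,\|A(\cdot,\dots,\cdot,g_{k+1},\dots,g_r)\|_\inj\big\|_q\le C_r\max_Jq^{|J|/2}\|A\|_J .
\]
\item Let $X$ be centered, with $\|\langle u,X\rangle\|_p\le\Lambda\sqrt p\,|u|$ for all $u$ and $p\ge2$. Then $\|N(X)\|_p\le C_p\Lambda\,\E N(g)$ for every seminorm $N$.
\end{enumerate}
\end{lemma}

Part (a) is~\cite[Lemma~6.5]{wang}. Part (b) is Lata{\l}a's estimate~\cite{latala}; for $k\ge1$ it appears in this form as~\cite[Lemma~6.3]{wang}. It extends to complex tensors and complex Gaussians by separating real and imaginary parts. Part (c) is Talagrand's comparison theorem~\cite{talagrand}; see~\cite[Section~8.6]{vershynin}.

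\subsection{Spherical coefficients}

Let $\lambda=(n-2)/4>0$, and let $C_r^\lambda$ be the Gegenbauer polynomials. Put
\[
 K_r(x,H)=\frac{\lambda+r}{\lambda}C_r^\lambda(x^TS_Hx),\qquad
 Z_r=\frac{C_r^\lambda}{C_r^\lambda(1)},\qquad
 \mathfrak a_r=\frac{(1/2)_r}{((n-1)/2)_r},
\]
where $(\cdot)_r$ is the rising factorial. Let $\mathcal Rf(H)$ be the average of $f$ over the unit sphere of $H$. For a protocol, define $P(t)=\E_{\mu_t}\psi$ and $c_r=\E_{\mu_\otimes}[\psi K_r]$.

\begin{lemma}[Wang]\label{lem-wang}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item $K_r(\cdot,H)$ spans the spherical harmonics of degree $2r$ invariant under $O(H)\times O(H^\perp)$. Every harmonic $f$ of degree $2r$ satisfies $\mathcal Rf(H)=\E_x[f(x)K_r(x,H)]$ and $\|\mathcal Rf\|_2^2=\mathfrak a_r\|f\|_2^2$. Different degrees have orthogonal images. The numbers $\mathfrak a_r$ decrease and are at most $(2r/(n-1))^r$.
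\item For a protocol of cost at most $D$ and $1\le r\le D$,
\[
 |c_r|\le\min\Big\{\frac{CD}{\sqrt n},\ \frac{CD^{3/2}}{r\sqrt n}\Big\}^r.
\]
\end{enumerate}
\end{lemma}

Part (a) is~\cite[Lemma~3.2]{wang} with its proof. Part (b) combines Theorem~3.1 and Lemmas~3.5 and~3.6 of that paper, as in the proof of its main theorem.

By (a), a harmonic $f$ of degree $2r$ has average $Z_r(t)\mathcal Rf(H)$ over $\{x:x^TS_Hx=t\}$. Odd harmonics have average zero, and $|Z_r|\le1$ on $[-1,1]$. Hence degrees above $2D$ contribute at most $(\mathfrak a_{D+1}\mu_\otimes(R))^{1/2}$ to $\mu_t(R)$. Summing over rectangles by Cauchy--Schwarz gives, for $1\le D=O(\sqrt n)$,
\begin{equation}\label{eq:truncation}
 \sup_{-1\le t\le1}\Big|P(t)-\sum_{r\le D}c_rZ_r(t)\Big|\le\sqrt{2^D\mathfrak a_{D+1}}=o(1).
\end{equation}

\subsection{The Gaussian lift}\label{sec-lift}

Let $Y$ be standard Gaussian in $\R^n$. Let $G$ be a GOE matrix, that is, a standard Gaussian symmetric matrix for the inner product $\tr(AB)/2$. We realize $\mu_\otimes$ by taking $x=Y/|Y|$ and letting $H$ be the span of the top $m$ eigenvectors of $G$. Then $\E[G\mid H]=\beta S_H$ with $\sqrt{n/6}\le\beta\le\sqrt{n+1}$. The lower bound is in the proof of~\cite[Lemma~3.4]{wang}, and the upper bound is Jensen's inequality. Define
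\[
 Q=\frac1{2\beta}(Y+\ii Y')^T(G+\ii G')(Y+\ii Y').
\]
Circular symmetry gives $\E Q^r=0$ for $r\ge1$.

\begin{lemma}[Concentration on fibers]\label{lem-fiber}
Under the law of $Y$ given $x$, or of $G$ given $H$, every polynomial $\phi$ satisfies $\|\phi-\E\phi\|_p\le C\sqrt p\,\big\||\nabla\phi|\big\|_p$ for $p\ge2$.
\end{lemma}

\begin{proof}
Given $x$, the radius has density proportional to $r^{n-1}\mathbf 1_{r>0}$. Given $H$, the matrix is block diagonal, $G=G_+\oplus G_-$. By the GOE eigenvalue density, the blocks have joint density proportional to $\det(G_+\otimes I-I\otimes G_-)$ on the cone where this matrix is positive definite. Both densities are log-concave. By Caffarelli's theorem~\cite{caffarelli}, both laws are $1$-Lipschitz images of a standard Gaussian, for which the inequality is classical~\cite{pisier}.
\end{proof}

For unit vectors $e_+\in H$ and $e_-\in H^\perp$ chosen as functions of $H$, put $A_\pm=e_\pm^TGe_\pm$. By invariance, $(A_+,A_-)$ is independent of $H$. Its mean is $(\beta,-\beta)$, and by Lemma~\ref{lem-fiber} its centered moments of each order are bounded.

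\begin{lemma}\label{lem-lift}
For protocols of cost $O(\sqrt n)$ and fixed $r$, we have $\E[\psi Q^r]=r!\,c_r+o(1)$.
\end{lemma}

\begin{proof}
The function $F_r=(2\beta)^r\E[Q^r\mid Y,G]$ is the contraction of $\He_{2r}(Y)$ with $\He_r(G)$. By~\cite[Lemma~3.4]{wang} and its proof,
\[
 \E[F_r\mid x,H]=\sum_{j\le r}\alpha_{rj}K_j,\qquad
 \alpha_{rr}=r!\,\frac{(n/2)_r}{((n+2)/4)_r}\,\E\Big(\frac{A_+-A_-}2\Big)^r .
\]
Thus $\alpha_{rr}=(1+o(1))\,r!\,(2\beta)^r$. Let $f$ be a harmonic of degree $2j$ and norm one. Then $\E[f(x)\mathcal Rf(H)F_r]=\alpha_{rj}\mathfrak a_j$. Bessel's inequality for Hermite expansions bounds the left side by $C_r\sqrt{\mathfrak a_j}$ in absolute value. So $\alpha_{rj}=O(n^{j/2})=o(\beta^r)$ for $j<r$. Finally, $c_j=O(1)$ by Lemma~\ref{lem-wang}(b).
\end{proof}

\section{Reductions and the main theorems}\label{sec-main}

The lower bounds rest on the next three estimates.

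\begin{theorem}[Midpoint inequality]\label{thm-midpoint}
There is an absolute constant $C_0$ with the following property. Let $d\ge\ln n$, and let $i$ and $h\ge1$ be integers with $k_*:=m-2(|i|+h)\ge1$. Put $\eta=C_0(d/n)^2(1+d/k_*)^2$, and assume $\eta\le d/n\le1/2$. Then every rectangle with $\nu_i(R)\ge e^{-d}$ satisfies
\[
 \nu_{i-h}(R)\,\nu_{i+h}(R)\ge e^{-4h\eta}\,\nu_i(R)^2 .
\]
\end{theorem}

\begin{theorem}[Orthogonal pairs]\label{thm-orth}
There is an absolute constant $C_1$ with the following property. Let $k,s\ge1$ and $\eta=C_1(k+s)/\ell\le1$. Let $x$ be a uniform unit vector in $\R^\ell$ and $E$ a uniform $k$-dimensional subspace of $x^\perp$. For measurable $f_1,f_2$ with values in $[0,1]$,
\[
 \E[f_1(x)f_2(E)]\ge(\E f_1\,\E f_2)^{1+\eta}-2e^{-s}.
\]
\end{theorem}

\begin{theorem}[Gaussian limit]\label{thm-limit}
Consider deterministic protocols along a sequence of even $n\to\infty$. Suppose they have cost at most $D=O(\sqrt n)$, with Alice sending at most $a$ bits and Bob at most $b$ bits. Fix
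\begin{equation}\label{eq:kappa}
 \kappa>\limsup_n\ 2(\ln2)^2\,\frac{\min\{D^2,\ a(a+2b)\}}n .
\end{equation}
Then there are a subsequence and a measurable $\phi:\R\to[0,1]$ such that each $c_r$ converges to the coefficient of $t^r$ in the entire function $P_\infty(t)=\E\phi(g+t\sqrt\kappa)$.
\end{theorem}

\subsection{Rectangles at all scales}

\begin{proposition}\label{prop-rectangle}
If $\ln n\le d\le cn$ and $R$ is a rectangle with $\mu_\otimes(R)\ge e^{-d}$, then
\[
 \sqrt{\mu_+(R)\mu_-(R)}\ge e^{-Cd^2/n}\mu_\otimes(R).
\]
\end{proposition}

\begin{proof}
Choose $h$ with $k=m-2h\in[d,d+2)$. For small $c$, Theorem~\ref{thm-midpoint} applies with $i=0$ and gives
\[
 \nu_h(R)\nu_{-h}(R)\ge e^{-Cd^2/n}\mu_\otimes(R)^2\ge e^{-3d}.
\]
In particular $\nu_{\pm h}(R)\ge e^{-3d}$. The $(m-1,k,2h+1,m-1+k)$ experiment produces $\nu_h$. If $\tilde x$ is instead drawn from $L\cap E^\perp$, it produces $\mu_+$. Apply Theorem~\ref{thm-orth} inside $L$ to the functions in \eqref{eq:product}, with $s=8d$ and so $\eta=O(d/n)$. Jensen's inequality over $\mathsf W$ gives
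\[
 \mu_+(R)\ge\nu_h(R)^{1+\eta}-2e^{-8d}\ge(1-2e^{-2d})\,e^{-3\eta d}\,\nu_h(R)\ge e^{-Cd^2/n}\nu_h(R).
\]
Exchanging $H$ and $H^\perp$ gives the same comparison between $\mu_-$ and $\nu_{-h}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-range}]
Write $L_\varepsilon=\ln(1/\varepsilon)$.

\textbf{Upper bound.} With $O(n)$ bits Alice can name a unit vector within distance $1/2$ of $x$. It is closer to the correct one of $H$ and $H^\perp$, so there is no error.

Alternatively, from $2^a$ public standard Gaussian vectors she names the vector $\theta$ maximizing $\alpha=\langle\theta,x\rangle$. The component of $\theta$ in $x^\perp$ is standard Gaussian and independent of $\alpha$. For large $a$,
\[
 \Pr(\alpha^2<a/2)\le\exp\big(-2^a\,\Phi(-\sqrt{a/2})\big)\le e^{-a}.
\]
The statistic $|P_H\theta|^2$ has the law of $\alpha^2+\chi^2_{m-1}$ if $x\in H$, and of $\chi^2_m$ if $x\in H^\perp$. Bob compares it with $m+a/4$. By chi-square tail bounds the error is at most $C\exp(-c\min\{a,a^2/m\})$. Hence $a=O(\sqrt{mL_\varepsilon}+L_\varepsilon)$ suffices.

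\textbf{Lower bound.} The cost $D$ is at least one. By a constant number of repetitions we may assume $\varepsilon\le1/100$. We use two restrictions of the problem. In each, we fix the coins for the even mixture of the two invariant promise laws.

First restrict the inputs to $\R^{2m}$. Cauchy--Schwarz, applied separately to the accepting and the rejecting rectangles, gives $\sum_R\sqrt{\mu_+(R)\mu_-(R)}\le2\sqrt\varepsilon$. Put $d=D+\ln(2m)$. Rectangles with $\mu_\otimes(R)<e^{-d}$ have total $\mu_\otimes$-measure at most $1/2$. By Proposition~\ref{prop-rectangle}, either $d\ge cm$ or $e^{-Cd^2/m}\le4\sqrt\varepsilon$. Therefore $D\ge c\min\{m,\sqrt{mL_\varepsilon}\}$.

Next let $\ell=n-m+1$ and $x\in\R^\ell$, and let $H$ be the sum of a line $E\subset\R^\ell$ and the remaining $m-1$ coordinate axes. Some accepting rectangle has measure at least $\rho=2^{-D}/3$ under the law with $x\in E$. Both of its sides then have measure at least $\rho$. If $D\le c\ell$, apply Theorem~\ref{thm-orth} with $k=1$ and $s=\ln(4/\rho^4)$. The rectangle has measure at least $\rho^4/2$ under the law with $x\perp E$, so $2\varepsilon\ge\rho^4/2$. Therefore $D\ge c\min\{n,L_\varepsilon\}$.

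Use the first bound when $L_\varepsilon\le m$ and the second otherwise.
\end{proof}

\subsection{Continuation to the promise}

\begin{lemma}\label{lem-continue}
Consider deterministic protocols of cost $O(\sqrt n)$. Suppose each $c_r$ converges to the $r$th Taylor coefficient at $0$ of an entire function $P_\infty$. Then $P(\pm1)\to P_\infty(\pm1)$.
\end{lemma}

\begin{proof}
Fix a cost bound $D$ of exact order $\sqrt n$.

\textbf{A neighborhood of zero.} Laplace's formula~\cite{szego} reads $Z_r(t)=\E(t+\ii\omega\sqrt{1-t^2})^r$, where $\omega$ is a coordinate of a uniform unit vector in $\R^m$. Thus $Z_r(t)\to t^r$, and $|Z_r(t)|\le(|t|+C\sqrt{r/n})^r$ for complex $|t|\le1$. By Lemma~\ref{lem-wang}(b), there is $t_0\in(0,1)$ such that $|c_rZ_r(t)|\le2^{-r}$ for $|t|\le t_0$, $r\le D$, and large $n$. This holds for every protocol of cost $D$. For our sequence, dominated convergence and \eqref{eq:truncation} give $P\to P_\infty$ on $[-t_0,t_0]$.

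\textbf{The open interval.} Fix $t_1\in(-1,1)$. Given inputs $(x,H)$ in $\R^{n-2}$, the players append two basis vectors $e_+,e_-$ and form
\[
 \sqrt{1-|t_1|}\,x+\sqrt{|t_1|}\,e_{\pm},\qquad H\oplus\R e_+,
\]
where the sign is that of $t_1$. They apply a public uniform rotation and run the protocol. The new protocol has cost $D$ and acceptance function $s\mapsto P(t_1+(1-|t_1|)s)$. Apply the preceding bounds to it. On the real diameter of the disc $|t-t_1|<t_0(1-|t_1|)$, the function $P$ is then within $o(1)$ of polynomials bounded by $2$ on that disc. By Vitali's theorem, convergence to $P_\infty$ on a subinterval extends to locally uniform convergence on the whole diameter. Passing through overlapping discs, we get $P\to P_\infty$ locally uniformly on $(-1,1)$.

\textbf{The endpoints.} By the second bound in Lemma~\ref{lem-wang}(b), $P$ is within $o(1)$ on $[-1,1]$ of a polynomial of degree $O(n^{1/4})$. Since $0\le P\le1$, Markov's inequality for the derivative of a polynomial gives, uniformly in $t$,
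\[
 |P(1)-P(t)|\le O(\sqrt n)\,(1-t)+o(1).
\]
Fix a small $\delta>0$, and choose $i_1$ with $m-2i_1=\delta\sqrt n+O(1)$. Averaging the last bound shows that $|P(1)-\E_{\nu_{i_1}}\psi|\le O(\delta)+o(1)$.

Apply Theorem~\ref{thm-midpoint} with $h=\lfloor\delta^3n\rfloor$, $i=i_1-h$, and $d=D+\ln n$. Here $h\eta=O(\delta)$, and rectangles with $\nu_i(R)<e^{-d}$ have total $\nu_i$-measure at most $1/n$. Hence
\[
 \sum_R\sqrt{\nu_{i_1}(R)\,\nu_{i_1-2h}(R)}\ge1-O(\delta)-o(1).
\]
The two transcript laws are therefore within $O(\sqrt\delta)+o(1)$ in total variation. By the previous step, $\E_{\nu_{i_1-2h}}\psi\to P_\infty(1-8\delta^3)$. Letting $\delta\to0$ proves the claim at $1$. The point $-1$ is symmetric.
\end{proof}

\subsection{Proof of the leading constant}

\begin{proof}[Proof of Theorem~\ref{thm-constant}]
\textbf{Lower bound.} Take any sequence of protocols of cost $O(\sqrt n)$, and fix their coins for the law $(\mu_++\mu_-)/2$. Let $\kappa$ satisfy \eqref{eq:kappa}. By Theorem~\ref{thm-limit} and Lemma~\ref{lem-continue}, along a subsequence the average error tends to
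\[
 \tfrac12\big(1-\E\phi(g+\sqrt\kappa)+\E\phi(g-\sqrt\kappa)\big)\ge\Phi(-\sqrt\kappa).
\]
The inequality is the Neyman--Pearson lemma. Since the sequence and $\kappa$ were arbitrary, the two terms of the minimum in \eqref{eq:kappa} give the two lower bounds.

\textbf{Upper bound.} Passing to subsequences, assume that
\[
 \sqrt2\,a\ln2/\sqrt n\to\delta_1,\qquad 2\ln2\,\sqrt{ab/n}\to\delta_2 .
\]
We need error $\Phi(-(\delta_1^2+\delta_2^2)^{1/2})+o(1)$ when $\delta_1>0$. If $\delta_1=0$, then $\delta_2=0$ and a random guess suffices. Write $S_Hx=sx$ with $s=\pm1$.

From $2^{a-1}$ public Gaussian vectors, Alice names the vector $\theta$ maximizing $\alpha=\langle\theta,x\rangle$. Then $\alpha^2/(2a\ln2)\to1$ in probability. We have $\theta^TS_H\theta=s\alpha^2+\theta_\perp^TS_H\theta_\perp$, where $\theta_\perp$ is standard Gaussian in $x^\perp$. So $U_1=\theta^TS_H\theta/\sqrt{2n}$ converges in law to $N(s\delta_1,1)$. If $\delta_2=0$, Bob announces its sign. This is Raz's protocol, and it proves the first formula.

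If $\delta_2>0$, Bob sends $U_1$, truncated and rounded, using $O(\ln n)$ bits. With his remaining bits he names the vector $\omega$ in a fresh public Gaussian list that has the largest inner product with $u=S_H\theta/|\theta|$. Since $\langle u,x\rangle=s\alpha/|\theta|$,
\[
 U_2:=\langle\omega,x\rangle=s\,\langle\omega,u\rangle\,\alpha/|\theta|+\sqrt{1-\alpha^2/|\theta|^2}\;g ,
\]
with $g$ independent of $\theta$. Hence $(U_1,U_2)$ converges in law to $N(s(\delta_1,\delta_2),I)$. Alice announces the sign of $\delta_1U_1+\delta_2U_2$. By invariance, the error depends on the input only through $s$.
\end{proof}

\section{Anticoncentration along the path}\label{sec-path}

\subsection{Covariances of complex Wishart matrices}

In this section, symmetric $\ell\times\ell$ matrices carry the inner product $\tr(AB)$.

\begin{lemma}\label{lem-wishart}
Let $\Gamma$ be a random $\ell\times k$ matrix with density at most $e^s$, where $s\ge2$. Put $\Omega=\Gamma+\ii\Gamma'$ and $M=\E\,\Omega\Omega^T$. Define a self-adjoint operator $\mathcal K$ on real symmetric matrices by $\langle U,\mathcal KU\rangle=\E\langle U,\Omega\Omega^T\rangle^2-\langle U,M\rangle^2$. Then, for every self-adjoint operator $\mathcal T$,
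\[
 \|M\|^2\le Cs(k+s),\qquad \mathcal K\succeq-C(k+s)I,\qquad
 |\tr(\mathcal K\mathcal T)|\le C(k+s)\big(\sqrt s\,\|\mathcal T\|+s\|\mathcal T\|_\op\big).
\]
\end{lemma}

\begin{proof}
Both $M$ and $\mathcal K$ are real, by the symmetry $\Gamma'\mapsto-\Gamma'$. By \eqref{eq:density} and Lemma~\ref{lem-gauss}(a,b), a tensor $A$ of order $r\le4$ satisfies
\[
 |\E\langle A,\Omega^{\otimes r}\rangle|\le C\max_Js^{|J|/2}\|A\|_J .
\]
Taking $A=U\otimes I_k$ gives $|\langle U,M\rangle|\le C(\sqrt{sk}+s)\|U\|$, which is the first claim.

Averaging over $\Gamma'$ gives
\[
 \langle U,\mathcal KU\rangle=\Var\langle U,\Gamma\Gamma^T\rangle+2k\|U\|^2-4\E\|U\Gamma\|^2 .
\]
By \eqref{eq:density}, $\E|\Gamma^Tu|^2\le C(k+s)$ for unit vectors $u$. This gives the second claim.

For the third, extend $\mathcal T$ by zero on skew-symmetric matrices and take $A(\Gamma_1,\dots,\Gamma_4)=\langle\Gamma_1\Gamma_2^T,\mathcal T(\Gamma_3\Gamma_4^T)\rangle$. Let $c(J)$ count the pairs among $\{1,2\}$ and $\{3,4\}$ that lie within a block of $J$. Contracting two column indices of one test tensor multiplies its norm by at most $\sqrt k$. Contracting indices of two different tensors gives a tensor whose norm is at most the product of their norms.

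If $J$ refines $\{\{1,2\},\{3,4\}\}$, it follows that $\|A\|_J\le k^{c(J)/2}\|\mathcal T\|_\op$. In this case $|J|\ge2$ and $|J|+c(J)=4$. For every other $J$, we have $\|A\|_J\le k^{c(J)/2}\|\mathcal T\|$ and $|J|+c(J)\le3$. This bounds $\E\langle\Omega\Omega^T,\mathcal T(\Omega\Omega^T)\rangle$ as required. The remaining term of $\tr(\mathcal K\mathcal T)$ is at most $\|M\|^2\|\mathcal T\|_\op$ in absolute value.
\end{proof}

\begin{lemma}\label{lem-variance}
Let $Y\in\R^\ell$ and $\Gamma\in\R^{\ell\times k}$ be independent, with densities at most $e^s$, where $s\ge2$. Put $w=Y+\ii Y'$ and $\mathcal Q=w^T\Omega\Omega^Tw$. Then
\[
 (\E\mathcal Q)^2\le Cs^3(k+s),\qquad \E\mathcal Q^2-(\E\mathcal Q)^2\ge-Cs^2(k+s).
\]
\end{lemma}

\begin{proof}
Let $M_1,\mathcal K_1$ belong to $Y$, viewed as a matrix with one column, and let $M_2,\mathcal K_2$ belong to $\Gamma$. Then $\E\mathcal Q=\langle M_1,M_2\rangle$, which gives the first bound. Also
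\[
 \E\mathcal Q^2-(\E\mathcal Q)^2=\tr(\mathcal K_1\mathcal K_2)+\langle M_2,\mathcal K_1M_2\rangle+\langle M_1,\mathcal K_2M_1\rangle .
\]
The last two terms are at least $-Cs^2(k+s)$.

For the first term put $\mathcal U=\mathcal K_1/(Cs)$ and $\mathcal V=\mathcal K_2/(C(k+s))$. For large $C$, both are at least $-I$, and the pairing of either with $\mathcal T$ is at most $\sqrt s\|\mathcal T\|+s\|\mathcal T\|_\op$ in absolute value. Split $\mathcal V$ spectrally into $\mathcal V_1=\min(\mathcal V,I)$ and $\mathcal V_2=\mathcal V-\mathcal V_1\succeq0$. Then $\|\mathcal V_1\|_\op\le1$ and
\[
 \|\mathcal V_1\|^2+\tr\mathcal V_2=\tr(\mathcal V\mathcal V_1)\le\sqrt s\,\|\mathcal V_1\|+s .
\]
So $\|\mathcal V_1\|\le2\sqrt s$ and $\tr\mathcal V_2\le3s$. Consequently $\tr(\mathcal U\mathcal V)\ge-3s-\tr\mathcal V_2\ge-6s$.
\end{proof}

\subsection{Three consecutive measures}

\begin{lemma}\label{lem-local}
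Let $d\ge\ln n$ and $k=m-2|i|-2\ge1$, and put $\eta_k=(d/n)^2(1+d/k)^2$. If $R$ is a rectangle with $\nu_i(R)\ge e^{-3d}$, then
\[
 \nu_{i-1}(R)\,\nu_{i+1}(R)\ge(1-C_0\eta_k/k)\,\nu_i(R)^2 .
\]
\end{lemma}

\begin{proof}
\textbf{A common base law.} By symmetry assume $i\ge0$. Put $j=m-2\ge k$ and $\ell=j+k$, so that $\ell$ is of order $n$. Run the $(j,k,2i,\ell+4)$ experiment, with expectation $\E_0$. Write $q=|P_E\tilde x|^2$ and $p=1-q$. The beta law of $q$ gives
\[
 q_0:=\E_0q=\frac k\ell,\qquad p_0:=\frac j\ell,\qquad V_0:=\Var_0q=\frac{2p_0q_0}{\ell+2},\qquad \E_0pq=\frac\ell2V_0 .
\]
After reweighting by $pq$, the variables $\varrho_2p$ and $\varrho_2q$ are independent, with laws $\chi^2_{j+2}$ and $\chi^2_{k+2}$. Thus $(x,H)$ acquires the law $\nu_i$. In the same way, the weights $p^2$ and $q^2$ give $\nu_{i+1}$ and $\nu_{i-1}$.

Let $\E_R$ denote expectation in the experiment conditioned on $R$. Put $V=\Var_Rq$ and $B=\E_Rpq/\E_0pq$. Since $p+q=1$, we have $\E_Rp^2\,\E_Rq^2=(\E_Rpq)^2+V$, and likewise for $\E_0$. Therefore
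\begin{equation}\label{eq:three}
 \frac{\nu_{i-1}(R)\nu_{i+1}(R)}{\nu_i(R)^2}=\frac{1+\chi\,V/(V_0B^2)}{1+\chi},\qquad
 \chi=\frac{V_0}{(\E_0pq)^2}=\frac{2(\ell+2)}{jk}\le\frac Ck .
\end{equation}
It suffices to prove $V/V_0\ge(1-C\eta_k)B^2$. This is trivial unless $\eta_k$ is smaller than a suitable absolute constant, which we now assume.

\textbf{The Gaussian estimate.} Because $pq/\E_0pq\le n$, the event $R$ has probability at least $e^{-4d}$ in the experiment. Put $s=2-\ln\Pr(R\mid\mathsf W)$. Conditioned on $R$, it exceeds $2+4d+v$ with probability at most $e^{-v}$. Hence $\E_Rs^4\le Cd^4$.

Lift $\tilde x$ to a Gaussian vector $Y\in L$ with direction $\tilde x$, and lift $E$ to a Gaussian $\ell\times k$ matrix $\Gamma$ with column span $E$. By \eqref{eq:product}, given $R$ and $\mathsf W$ these are independent, with densities at most $e^s$. Lemma~\ref{lem-variance} and Jensen's inequality over $\mathsf W$ give
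\begin{equation}\label{eq:avg-variance}
 (\E_R\mathcal Q)^2\le Cd^3(k+d),\qquad \E_R\mathcal Q^2-(\E_R\mathcal Q)^2\ge-Cd^2(k+d).
\end{equation}

\textbf{Returning to $q$.} Put $\delta=q-q_0$, $\xi=w^TP_Ew$, and $\varsigma=w^Tw$. For $y\in\R^k$, the variable $(y+\ii g)^T(y+\ii g)$ has mean $|y|^2-k$ and second moment $|y|^4-2(k+2)|y|^2+k(k+2)$. Given $E$, the matrix $\Gamma\Gamma^T$ is Wishart on $E$ with $\ell$ degrees of freedom. These facts give the following identities for real $w$, and hence, being polynomial, for complex $w$:
\[
 \E[\mathcal Q\mid w,E]=\ell\xi-k\varsigma,\qquad
 \E[\mathcal Q^2\mid w,E]=\ell(\ell+2)\xi^2-2(k+2)\ell\,\xi\varsigma+k(k+2)\varsigma^2 .
\]
Now average over $Y'$ and $|Y|^2\sim\chi^2_\ell$, keeping $\tilde x$ and $E$ fixed. This gives
\[
 \E\varsigma=\E\varsigma^2=0,\qquad \E\xi=\ell\delta,\qquad \E\xi\varsigma=-2\ell\delta,\qquad
 \E\xi^2=\ell(\ell+2)(\delta^2-V_0)-4j\delta .
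\]
Consequently $\E[\mathcal Q\mid\tilde x,E]=\ell^2\delta$ and
\[
 \E[\mathcal Q^2\mid\tilde x,E]=\ell^2(\ell+2)^2\Big(\delta^2-V_0-\frac{4\delta}{\ell+2}\Big(p_0-q_0-\frac{2p_0}{\ell+2}\Big)\Big).
\]

Put $\theta=\E_R\delta/q_0$ and $\tau=(p_0-q_0)\theta/p_0$. The first part of \eqref{eq:avg-variance} gives $\tau^2\le\theta^2\le C\eta_k$, and so $|\theta|/\ell\le C\eta_k$. Divide the second part by $\ell^2(\ell+2)^2V_0$ to obtain
\[
 \frac V{V_0}\ge1+2\tau-\frac{4|\theta|}{\ell+2}-2\theta^2-\frac{Cd^2(k+d)}{\ell^2k}\ge1+2\tau-C\eta_k .
\]
On the other hand, $\E_Rpq\le p_0q_0(1+\tau)-V$. Thus
\[
 0\le B\le\frac{(\ell+2)(1+\tau)-2V/V_0}{\ell}\le1+\tau+C\eta_k .
\]
Hence $B^2\le1+2\tau+C\eta_k$. The terms linear in $\tau$ agree, and $V/V_0\ge(1-C\eta_k)B^2$ follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-midpoint}]
Put $u_l=\ln\nu_{i+l}(R)\le0$. We show by induction on $r\le h$ that $u_r+u_{-r}\ge2u_0-4r\eta$. Since $4h\eta\le d$, this inequality implies $u_{\pm r}\ge-3d$. So at step $r$, Lemma~\ref{lem-local} applies at every index $i+l$ with $|l|<r$. Its parameter $k$ is at least $\max\{k_*,r-|l|\}$. Using $\ln(1-y)\ge-2y$ for $0\le y\le1/2$, we get
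\[
 u_r+u_{-r}-2u_0=\sum_{|l|<r}(r-|l|)(u_{l+1}+u_{l-1}-2u_l)\ge-2\eta(2r-1).\qedhere
\]
\end{proof}

\section{Heat flow on orthogonal pairs}\label{sec-heat}

\begin{proof}[Proof of Theorem~\ref{thm-orth}]
Assume $\E f_1\,\E f_2>0$. For $1\le a<b\le\ell$, let $\mathsf L_{ab}$ denote differentiation along the rotation of the $(a,b)$ coordinate plane. On the sphere and on the Grassmannian, $\Delta=\sum_{a<b}\mathsf L_{ab}^2$ is the Laplacian. For $\tau>0$ and $l=1,2$, put $\phi_l=(e^{\tau\Delta}f_l)^{1+\eta}$. These functions are smooth, with values in $(0,1]$.

Let $\mathsf U_l$ be the skew-symmetric matrix with entries $\mathsf L_{ab}\ln\phi_l$ above the diagonal. We pair such matrices by summing over $a<b$. With $\eta'=\eta/(1+\eta)$, the chain rule gives
\begin{equation}\label{eq:heat}
 \partial_\tau\phi_l=\Delta\phi_l-\eta'\phi_l|\mathsf U_l|^2 .
\end{equation}
Put $\Psi(\tau)=\E[\phi_1(x)\phi_2(E)]$. The joint law of $(x,E)$ is rotation invariant, so $\mathsf L_{ab}$ can be moved from one factor to the other with a change of sign. Hence
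\[
 \Psi'=-\E\Big[\phi_1\phi_2\big(2\langle\mathsf U_1,\mathsf U_2\rangle+\eta'|\mathsf U_1|^2+\eta'|\mathsf U_2|^2\big)\Big].
\]

\textbf{The cross term.} Rotations fixing $x$ do not change $\phi_1(x)$. So $\mathsf U_1=xu^T-ux^T$ for a vector $u=u(x)\perp x$ with $|u|=|\mathsf U_1|$. Similarly, $\mathsf U_2$ maps $E^\perp$ into $E$, and this restriction has Hilbert--Schmidt norm $|\mathsf U_2|$. Since $x\in E^\perp$,
\[
 2|\langle\mathsf U_1,\mathsf U_2\rangle|=2|u^T\mathsf U_2x|\le|P_Eu|^2+|\mathsf U_2x|^2 .
\]

Let $\xi$ be the sum of at most $k$ squared coordinates of a uniform unit vector in $\R^N$, where $N\ge\ell/2$. Jensen's inequality compares $N\xi$ with a chi-square variable and gives $\E e^{N\xi/4}\le2^{k/2}$. For large $C_1$, it follows that
\[
 \E(\xi-\eta')_+\le\frac4N\,2^{k/2}e^{-N\eta'/4}\le\eta'e^{-s}.
\]
Given $x$, the ratio $|P_Eu|^2/|u|^2$ is such a variable. Given $E$, the ratio $|\mathsf U_2x|^2/|\mathsf U_2|^2$ is a convex combination of such variables. Using $\phi_1,\phi_2\le1$ and then \eqref{eq:heat}, we obtain
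\begin{align*}
 \Psi'&\le\E\big[\phi_1(|P_Eu|^2-\eta'|\mathsf U_1|^2)_+\big]+\E\big[\phi_2(|\mathsf U_2x|^2-\eta'|\mathsf U_2|^2)_+\big]\\
 &\le e^{-s}\eta'\,\E\big[\phi_1|\mathsf U_1|^2+\phi_2|\mathsf U_2|^2\big]
 =-e^{-s}\frac d{d\tau}(\E\phi_1+\E\phi_2).
\end{align*}
Integration gives $\Psi(\infty)-\Psi(0+)\le2e^{-s}$. Each $\phi_l$ converges in $L^1$ at both ends of the flow, and $(x,E)$ has uniform marginals. Hence $\Psi(\infty)=(\E f_1\E f_2)^{1+\eta}$ and $\Psi(0+)=\E(f_1f_2)^{1+\eta}\le\E f_1f_2$.
\end{proof}

\section{The Gaussian limit}\label{sec-limit}

From here on $d=\sqrt n$. Implied constants may depend on fixed parameters, such as the order of a moment and the constant $\Lambda$ below. All $o(\cdot)$ terms are uniform over the laws considered.

\subsection{Regular components}

A random vector $X$ with mean $\bar X$ is \emph{$\Lambda$-regular} if its density is at most $e^{\Lambda d}$ and, for all vectors $u$, symmetric matrices $U$, and $p\ge2$,
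\begin{equation}\label{eq:regular}
 \|\langle u,X-\bar X\rangle\|_p\le\Lambda\sqrt p\,|u|,\qquad
 \|\phi_U-\E\phi_U\|_p\le\Lambda p\,\|U\|,
\end{equation}
where $\phi_U=\langle X-\bar X,U(X-\bar X)\rangle$. Write $\Cov X=I+T$. Regularity and \eqref{eq:entropy} give
\begin{equation}\label{eq:sizes}
 \|T\|_\op=O(1),\qquad |\bar X|^2+\|T\|^2=O(d).
\end{equation}
The next two lemmas are proved in Section~\ref{sec-regular}. In the first, $(X,\mathcal S)$ is either $(Y,x)$ or $(G,H)$. A \emph{weight} is a $[0,1]$-valued function $h$ of $\mathcal S$ with $\E h>0$, and its \emph{surprise} is $s(h)=-\ln\E h$.

\begin{lemma}[Extracting a component]\label{lem-extract}
For $0<\eta\le1/6$ and every weight $h_0$, there is a weight $h\le h_0$ with $s(h)\le s(h_0)/(1-3\eta)$ such that the law with density $h/\E h$ satisfies \eqref{eq:regular}. The constant $\Lambda$ depends only on $\eta$.
\end{lemma}

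\begin{lemma}[Gaussian moment tensors]\label{lem-tensors}
Let $X$ be $\Lambda$-regular, and put $z=X-\bar X+\ii X'$. Let $\xi=T^{1/2}g$, where the square root is imaginary on the negative eigenspaces of $T$. For fixed $j$ and every square-integrable function $\zeta$ of $(X,X')$,
\[
 \big\|\E[\zeta z^{\otimes j}]-\E\zeta\;\E\xi^{\otimes j}\big\|=o(d^{j/4})\|\zeta\|_2,\qquad \|\E\xi^{\otimes j}\|=O(d^{j/4}).
\]
\end{lemma}

\subsection{One pair of components}

Put $\mathsf H_r(y)=\E(y+\ii\sqrt\kappa\,g)^r$. These are the monic Hermite polynomials for $N(0,\kappa)$.

\begin{proposition}\label{prop-pair}
Let $Y$ and $G$ be independent and $\Lambda$-regular. Suppose their densities depend only on $x$ and on $H$, and are at most $e^{s_A}$ and $e^{s_B}$, where $s_A,s_B\le\Lambda d$. Let $\kappa$ be a constant with $\kappa\ge2s_A(s_A+2s_B)/n$. Then there is a real random variable $W$ with finite moments such that, for each fixed $r$,
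\[
 |\E Q^r-\E\mathsf H_r(W)|\le o(1)\,(1+\E|W|^r).
\]
\end{proposition}

\begin{proof}
Put $y=\E Y$, $\Cov Y=I+T$, and $\bar G=\E G$. Write $y=|y|e$ with $e$ a unit vector. Let $z=Y-y+\ii Y'$ and $\mathcal Z=G-\bar G+\ii G'$. Then $\bar Q:=\E Q=(y^T\bar Gy+\tr(T\bar G))/(2\beta)$, and $2\beta(Q-\bar Q)$ is the sum of
\[
 X_1=2z^T\bar Gy,\quad X_2=y^T\mathcal Zy,\quad X_3=2z^T\mathcal Zy,\quad X_4=z^T\mathcal Zz,\quad X_5=z^T\bar Gz-\tr(T\bar G).
\]
Call two complex variables \emph{equivalent} if their $r$th moments differ by $o(d^r)$ for each fixed $r$. Square roots of real numbers below may be imaginary.

\textbf{Factor the moments.} By \eqref{eq:regular} and \eqref{eq:sizes}, $X_1$ and $X_2$ are $O(d)$ in every $L^p$, while $X_5$ is $O(\sqrt d)$. Let $\zeta_A$ be a monomial in $X_1,X_5$, and let $\zeta_B$ be a power of $X_2$. By independence,
\[
 \E[\zeta_A\zeta_BX_3^jX_4^k]=2^j\Big\langle\E\big[\zeta_A(z\otimes y)^{\otimes j}\otimes z^{\otimes2k}\big],\ \E\big[\zeta_B\mathcal Z^{\otimes(j+k)}\big]\Big\rangle .
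\]
Lemma~\ref{lem-tensors} bounds this by $O(d^{j+3k/4})\|\zeta_A\|_2\|\zeta_B\|_2$. So every term containing $X_4$ or $X_5$ is negligible. For $k=0$, the same lemma gives the value
\[
 \E\zeta_A\,\E\zeta_B\,\E(2\xi^T\Xi y)^j+o(d^j)\|\zeta_A\|_2\|\zeta_B\|_2,
\]
where $\xi$ and $\Xi$ are the independent complex Gaussians associated with $Y$ and $G$.

The vector $\Xi e$ has bilinear covariance $T_e=\Cov(Ge)-\Cov(G'e)$. By \eqref{eq:sizes}, $\|T_e\|_\op=O(1)$ and $\|T_e\|=O(\sqrt d)$. Given $\Xi$, the variable $2\xi^T\Xi y$ is Gaussian with second moment $4(\Xi y)^TT\,\Xi y$. This quadratic form has mean $4|y|^2\tr(TT_e)=O(d^2)$, and its fluctuations are $O(|y|^2\|T\|)=o(d^2)$ in every $L^p$. Thus $2\beta(Q-\bar Q)$ is equivalent to
\[
 X_1+X_2+2|y|\sqrt{\tr(TT_e)}\;g .
\]

\textbf{Remove the noise of the lift.} Put $t=e^TS_He$. By \eqref{eq:density}, $\|t\|_p=O(\sqrt{d/n})$. Let $e_\pm$ be the normalized projections of $e$ on $H$ and $H^\perp$, and define $A_\pm$ as in Section~\ref{sec-lift}. With $A_0=(A_++A_-)/2$,
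\[
 e^TGe=A_0+t\,\frac{A_+-A_-}2=A_0+\beta t+o(1)\quad\text{in every }L^p .
\]
The variable $A_0$ is independent of $H$, so its law is unaffected by reweighting $H$. Under the unweighted GOE law, $e^TGe\sim N(0,2)$, and the moments of $\sqrt n\,t$ tend to those of $N(0,2)$. By induction on the order, the moments of $A_0$ differ by $o(1)$ from those of $\sqrt{2-2\beta^2/n}\,g$.

The imaginary parts of $X_1$ and $X_2$ are independent Gaussians with variances $4|\bar Gy|^2$ and $2|y|^4$. Hence $2\beta(Q-\bar Q)$ is equivalent to $2\beta(W_0+\sqrt{-K}\,g)$, where
\[
 W_0=\frac{\operatorname{Re}X_1+|y|^2\beta(t-\E t)}{2\beta},\qquad
 K=\frac{|y|^4}{2n}+\frac{|y|^2}{\beta^2}\Big(|\bar Ge|^2-\tr(TT_e)\Big).
\]
Here $K=O(1)$. The variable $W_0$ is real and centered. Its moments are bounded by regularity, since $\beta t=\E[e^TGe\mid H]$.

\textbf{Express $K$ through one vector.} Write $S_He=te+\sqrt{1-t^2}\,v$ with $v$ a unit vector in $e^\perp$. Let $V=\varrho v$, where $\varrho^2\sim\chi^2_{n-1}$ is independent. Under the unweighted law, $V$ is standard Gaussian in $e^\perp$. Under our law it therefore has density at most $e^{s_B}$. Let its mean be $\bar V$ and its covariance be $I+T_V$, and extend $T_V$ by zero on $e$. We claim
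\begin{equation}\label{eq:row}
 |\bar Ge|^2=(e^T\bar Ge)^2+\frac{\beta^2}n|\bar V|^2+o(d),\qquad
 \tr(TT_e)=\frac{\beta^2}n\tr(TT_V)+o(d).
\end{equation}

Put $U=\sqrt{n(1-t^2)}\,v$. The factor $\sqrt{n(1-t^2)}-\varrho$ is $O(1)$ in $L^2$, and $\|\langle u,v\rangle\|_2=O(\sqrt{d/n})$ for unit $u$. So $|\E U-\bar V|=o(1)$. The projection of $\bar Ge$ on $e^\perp$ is $\beta\,\E U/\sqrt n$, and the first claim follows.

Let $\tilde T$ be the compression of $T$ to $e^\perp$. Replacing $T$ by $\tilde T$ changes $\tr(TT_e)$ by $O(1)$. By \eqref{eq:density},
\[
 \|V^T\tilde TV\|_2=O(|\tr\tilde T|+d\|\tilde T\|)=O(n^{3/4}),
\]
so $\|v^T\tilde Tv\|_2=o(1)$. It follows that
\[
 \E U^T\tilde TU-\E V^T\tilde TV=\E[(1-nt^2)\,v^T\tilde Tv]=o(d).
\]
Next use invariance under the stabilizer of $(H,e)$ and the symmetry $G\mapsto-G$. They show that $\Cov(Ge\mid H)$ equals $\gamma_n(I+tS_H)$ plus a matrix supported on the span of $e_+,e_-$. Here $\gamma_n$ depends only on $n$, and both terms have operator norm $O(1)$ by Lemma~\ref{lem-fiber}. Also $\|\tr(\tilde TS_H)\|_2\le\|\tr(\tilde TG)\|_2/\beta=O(1)$. The law of total covariance now gives
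\[
 \tr\big(\tilde T\Cov(Ge)\big)=\frac{\beta^2}n\tr\big(\tilde T(I+T_V)\big)+\gamma_n\tr\tilde T+o(d).
\]
The same formula holds for $G'$, with $T_V=0$. Subtraction proves the second claim in \eqref{eq:row}.

\textbf{The sharp bound on $K$.} Positive definite $n\times n$ matrices satisfy $\tr(\Sigma_1\Sigma_2)\ge n+\ln\det(\Sigma_1\Sigma_2)$. Apply this to $I+T$ and $I+T_V$, and then use \eqref{eq:entropy} twice:
\[
 -\tr(TT_V)\le\tr\big(T-\ln(I+T)\big)+\tr\big(T_V-\ln(I+T_V)\big)\le2s_A+2s_B-|y|^2-|\bar V|^2 .
\]
Moreover, $|y|^2|e^T\bar Ge|\le2\beta|\bar Q|+O(d)$ and $|e^T\bar Ge|=O(\sqrt d)$. With \eqref{eq:row}, this gives
\[
 K\le\frac{4(s_A+s_B)|y|^2-|y|^4}{2n}+o(1)(1+|\bar Q|).
\]
The fraction is increasing in $|y|^2$ on the range $|y|^2\le2s_A$ allowed by \eqref{eq:entropy}. Its value at $2s_A$ is $2s_A(s_A+2s_B)/n$. Therefore $K\le\kappa+o(1)(1+|\bar Q|)$.

\textbf{Conclusion.} Let $W$ be the sum of $\bar Q+W_0$ and an independent real Gaussian of variance $(\kappa-K)_+$. Then $W-\bar Q+\ii\sqrt\kappa\,g$ has the same moments as $W_0+\sqrt{-\min(K,\kappa)}\,g$. In each positive order, these differ from the moments of $Q-\bar Q$ by $o(1)(1+|\bar Q|)$. Expanding around $\bar Q$ bounds $|\E Q^r-\E\mathsf H_r(W)|$ by $o(1)(1+|\bar Q|)^r$. Since $\bar Q=\E W$, Jensen's inequality completes the proof.
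\end{proof}

\subsection{Summing over the protocol}

\begin{proof}[Proof of Theorem~\ref{thm-limit}]
For fixed $H$ there are at most $2^a$ transcripts, and Alice's sides of the corresponding rectangles partition the sphere. So under $\mu_\otimes$, her side has surprise above $a\ln2+\sqrt d$ with probability at most $e^{-\sqrt d}$. The same bound holds for Bob's side with $b$, and for the sum of the two surprises with $D$. Discard the rectangles that violate any of these bounds.

Apply Lemma~\ref{lem-extract} to the indicator of each remaining side, subtract the resulting weight, and repeat. Stop when at most an $e^{-\sqrt d}$ fraction of that side is left, and discard the rest. Each extracted weight has mass bounded below, so the process is finite. In total we have discarded mass at most $5e^{-\sqrt d}$.

A side of surprise $s$ yields components of surprise at most $(s+\sqrt d)/(1-3\eta)$. Note that $s_A(s_A+2s_B)\le(s_A+s_B)^2$. By \eqref{eq:kappa}, if $\eta$ is a small constant and $n$ is large, Proposition~\ref{prop-pair} applies to every retained pair of components.

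Add the laws of the variables $W$, each multiplied by the mass of its pair. Let $\rho_1$ be the sum over accepting rectangles and $\rho$ the sum over all rectangles. The discarded part contributes $o(1)$ to each moment, because $\|Q^r\|_2$ is polynomial in $n$. Thus, for fixed $r$,
\[
 \Big|\int\mathsf H_r\,d\rho_1-\E[\psi Q^r]\Big|+\Big|\int\mathsf H_r\,d\rho-\E Q^r\Big|\le o(1)\Big(1+\int|y|^r\,d\rho\Big).
\]
For $r\ge1$ we have $\E Q^r=0$. For even $r$ we have $\mathsf H_r(y)\ge y^r/2-O(1)$. Hence every moment of $\rho$ is bounded.

Along a subsequence, $\rho$ and $\rho_1$ therefore converge weakly, together with their moments. The limit of $\rho$ is a probability measure that annihilates all $\mathsf H_r$ with $r\ge1$, so it is $N(0,\kappa)$. The limit of $\rho_1\le\rho$ has a density $\phi(y/\sqrt\kappa)\in[0,1]$ relative to it. By Lemma~\ref{lem-lift},
\[
 c_r\to\frac1{r!}\,\E\big[\mathsf H_r(\sqrt\kappa\,g)\,\phi(g)\big].
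\]
Since $\sum_r\mathsf H_r(y)t^r/r!=e^{ty-\kappa t^2/2}$, these limits are the Taylor coefficients of $\E\phi(g+t\sqrt\kappa)$.
\end{proof}

\section{Existence and moments of regular components}\label{sec-regular}

\subsection{A variational choice of component}

\begin{proof}[Proof of Lemma~\ref{lem-extract}]
For a weight $h$, let $\bar X_h$ be the mean of the law with density $h/\E h$. Let $N_h$ be the Gaussian law with the same mean and covariance. Define
\[
 \mathcal F(h)=\eta\big(\KL(N_h\|\gamma)+|\bar X_h|^2\big)-s(h).
\]
By \eqref{eq:entropy}, $-s(h)\le\mathcal F(h)\le-(1-3\eta)s(h)$. So in maximizing $\mathcal F$ over weights $h\le h_0$, we may assume $s(h)\le s(h_0)/(1-3\eta)$. These weights form a weakly compact subset of $L^2$. On it, $\mathcal F$ is a continuous function of finitely many moments. Let $h$ be a maximizer, and work from now on under the law with density $h/\E h$.

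Let $\mathcal E$ be an event determined by $\mathcal S$, with probability $\rho_1\in(0,1)$. Put $\rho_2=1-\rho_1$, $h_1=h\mathbf 1_{\mathcal E}$, and $h_2=h-h_1$. Because $\ln(dN_h/d\gamma)$ is quadratic,
\[
 \sum_l\rho_l\KL(N_{h_l}\|\gamma)=\KL(N_h\|\gamma)+\sum_l\rho_l\KL(N_{h_l}\|N_h).
\]
The squared means satisfy the analogous identity. Splitting increases the average surprise by $\sum_l\rho_l\ln(1/\rho_l)\le\rho_1\ln(e/\rho_1)$. Maximality gives $\sum_l\rho_l\mathcal F(h_l)\le\mathcal F(h)$, and therefore
\begin{equation}\label{eq:stable}
 \KL(N_{h_1}\|N_h)+|\bar X_{h_1}-\bar X_h|^2\le\eta^{-1}\ln(e/\rho_1).
\end{equation}

For a unit vector $u$ and $v>0$, take $\mathcal E=\{\E[\langle u,X-\bar X_h\rangle\mid\mathcal S]>v\}$. Then \eqref{eq:stable} gives $\rho_1\le e^{1-\eta v^2}$. Weighting does not change the law of $X$ given $\mathcal S$, so Lemma~\ref{lem-fiber} controls the fluctuation around this conditional expectation. This proves the first bound in \eqref{eq:regular}. In particular, the covariance has operator norm at most $C_\eta$.

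Now let $\|U\|=1$. Under $N_h$, the variable $\phi_U-\E\phi_U$ is sub-exponential with constant $C_\eta$. The variational formula for relative entropy gives
\[
 |\E_{N_{h_1}}\phi_U-\E_{N_h}\phi_U|\le C_\eta\big(1+\KL(N_{h_1}\|N_h)\big).
\]
As $\phi_U$ is quadratic, the left side equals $|\E[\phi_U\mid\mathcal E]-\E\phi_U|$. Take for $\mathcal E$ the upper and lower tail events of $\E[\phi_U\mid\mathcal S]$. By \eqref{eq:stable}, this variable has exponential tails around its mean. Finally, the first bound in \eqref{eq:regular} and Minkowski's inequality give $\||\nabla\phi_U|\|_p\le C_\eta\sqrt p$. Lemma~\ref{lem-fiber} then yields $\|\phi_U-\E[\phi_U\mid\mathcal S]\|_p\le C_\eta p$.
\end{proof}

\subsection{Moment tensors}

\begin{proof}[Proof of Lemma~\ref{lem-tensors}]
The bound on $\E\xi^{\otimes j}$ follows from Wick's formula and $\|T\|=O(\sqrt d)$.

Put $\hat z=z+\ii T^{1/2}g$. Its first and second bilinear moments vanish. We can write $\hat z=\mathcal L\omega_*$, where $\omega_*=(X-\bar X,X',g)$ and the linear map $\mathcal L$ satisfies $\|\mathcal L\|_\op=O(1)$ and $\mathcal L\mathcal L^T=-T$. Define
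\[
 \Theta_j(p)=\sup_{\|A\|\le1}\|\langle A,\hat z^{\otimes j}\rangle\|_p .
\]
We claim that, for every fixed $p\ge2$,
\begin{equation}\label{eq:theta}
 \Theta_1(p),\ \Theta_2(p)=O(1),\qquad \Theta_j(p)=O\big(d^{\,j/4-1/(8j)}\big)\quad(j\ge3).
\end{equation}
This implies the lemma. Indeed, take $\xi$ independent of $\hat z$. All bilinear moments of $\ii T^{1/2}g+\xi$ of positive order vanish, so $\E[\zeta z^{\otimes j}]=\E[\zeta(\hat z+\xi)^{\otimes j}]$. By \eqref{eq:theta}, every term of the expansion containing $\hat z$ has norm $o(d^{j/4})\|\zeta\|_2$.

For $j\le2$, the claim follows from \eqref{eq:regular} and the independence of the three parts of $\omega_*$. Let $j\ge3$, and assume the claim in all smaller orders.

\textbf{Duality.} Let $\zeta$ be a function of $\omega_*$ with $\|\zeta\|_{p/(p-1)}\le1$. Let $A$ be the complex conjugate of $\E[\zeta\hat z^{\otimes j}]$, a symmetric tensor. Then $\Theta_j(p)$ is the supremum of $\|A\|$ over such $\zeta$, and
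\begin{equation}\label{eq:duality}
 \|A\|^2\le\|\langle A,\hat z^{\otimes j}\rangle\|_p .
\end{equation}
H\"older's inequality gives $\|A\|_J\le\prod_{B\in J}\Theta_{|B|}(jp)$. In particular $\|A\|_\inj=O(1)$. By induction, a block of size $2\le l<j$ has $\sqrt d\,\Theta_l(jp)=O(d^{l/2-1/4})$. Put
\[
 M=d^{\,j/2-1/4}+\sqrt d\,\|A\|,\qquad q=d^{1-1/(2j)} .
\]
Then $d^{|J|/2}\|A\|_J=O(M)$ for every $J$ other than the partition into singletons. For that partition, $q^{j/2}\|A\|_\inj=O(M)$.

\textbf{A Gaussian argument.} For $0\le k<j$, let $N_k(v)$ be the injective norm of the tensor obtained by inserting $v$ into $j-k$ slots of $A$. For a standard Gaussian $\omega$, we claim
\begin{equation}\label{eq:partial}
 \E N_k(\mathcal L\omega)=O(q^{-k/2}M).
\end{equation}
The tensor $(\mathcal L\omega)^{\otimes(j-k)}$ is a linear combination, with bounded coefficients, of the symmetrizations of $T^{\otimes l}\otimes\mathcal L^{\otimes(j-k-2l)}\He_{j-k-2l}(\omega)$. Let $A_l$ be the contraction of $A$ with $T^{\otimes l}$. Each copy of $T$ is a test tensor of norm $O(\sqrt d)$ on a block of size two. Since $q\le d$, the preceding bounds give $q^{|J|/2}\|A_l\|_J=O(M)$ for every $l$ and every partition $J$ of the remaining slots. Decouple the Hermite tensor by Lemma~\ref{lem-gauss}(a) and Jensen's inequality. Lemma~\ref{lem-gauss}(b) then proves \eqref{eq:partial}.

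\textbf{Transfer to $\hat z$.} By Markov's inequality, there is a closed set of Gaussian measure at least $1/2$ on which $N_k(\mathcal L\omega)=O(q^{-k/2}M)$ for all $k<j$. The distance from $\omega_*$ to this set is $O(\sqrt d)$ in every $L^p$. This follows from Gaussian concentration, \eqref{eq:density}, and $|\bar X|=O(\sqrt d)$. Choosing a nearest point, write $\hat z=v+u$, where $N_k(v)=O(q^{-k/2}M)$ for all $k<j$ and $|u|$ is $O(\sqrt d)$ in every $L^p$.

Every term in the expansion of $A(\hat z,\dots,\hat z)-A(\hat z,u,\dots,u)$ contains $v$. Thus
\[
 |\langle A,\hat z^{\otimes j}\rangle|\le|u|^{j-1}N_{j-1}(\hat z)+O(1)\sum_{k<j}|u|^kN_k(v).
\]
The function $N_{j-1}\circ\mathcal L$ is a seminorm, and $\omega_*$ is centered and sub-Gaussian. By Lemma~\ref{lem-gauss}(c) and \eqref{eq:partial}, $N_{j-1}(\hat z)$ is $O(q^{-(j-1)/2}M)$ in every $L^p$. Now \eqref{eq:duality} gives
\[
 \|A\|^2=O\big((d/q)^{(j-1)/2}M\big)=O\big(d^{\,j/2-1/(4j)}+d^{\,3/4-1/(4j)}\|A\|\big).
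\]
For $j\ge3$ this implies $\|A\|=O(d^{\,j/4-1/(8j)})$, which proves \eqref{eq:theta}.
\end{proof}

\section*{AI Disclosure}
This manuscript, including its proofs, was written by an AI system.

\end{document}
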